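\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{Can a Single Torus Account for Slow Poincar\'e Recurrences?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the probability that a chaotic trajectory of a kicked rotor approaches an invariant torus.
For every rotational torus with irrational winding number, critical or not, we prove that the principal
resonance of period $q$ is reached with probability $O(q^{-12/5})$.
Neither self-similarity nor a Markov approximation is assumed.
The route to a single torus therefore {\it cannot} produce a recurrence exponent below $12/5$.
For a family of analytic kicks we prove that this route carries a vanishing fraction of the long recurrences.
\end{abstract}

\maketitle

In a Hamiltonian system with a mixed phase space, chaotic trajectories spend long periods near the
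regular regions. The probability $P(t)$ that a return to a given region takes longer than $t$ is
found numerically to decay like
\begin{equation}
P(t)\sim t^{-\gamma},
\end{equation}
typically with $\gamma<2$~\cite{early}.
The recurrence time then has an infinite second moment, which leads to anomalous transport.
Which part of phase space determines $\gamma$ has been debated for four decades.

The oldest candidate is the torus that bounds the chaotic region.
A trajectory approaches it through the principal resonances, whose winding numbers $p_n/q_n$ are the
continued-fraction approximants of the winding number of the torus.
Scaling arguments for this route give $\gamma=3$~\cite{C83}, and a Markov chain built on the
self-similarity of the critical golden torus~\cite{kay83} gives $\gamma=3.05$~\cite{HCM85}.
Chirikov and Shepelyansky measured exit times proportional to $q_n$ and proposed $\gamma=3$ as the
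universal asymptotic value~\cite{CS99}.
Weiss, Hufnagel, and Ketzmerick tested this for the standard map at the critical kicking strength
$K_c\approx0.9716$~\cite{WHK}.
They found $\gamma\approx1.9$ for times up to $10^9$, and saw the fraction $f(t)$ of long trajectories
that follow the route decay to zero.
Later simulations gave $\gamma\approx1.59$ at $K_c$ and confirmed the trapping at secondary
resonances~\cite{FS13}.
Tree models, which include many routes, lead to $1.96$~\cite{MO85}, and their random versions support a
universal value near $1.57$~\cite{CK08}.

These results rest on finite-time numerics or on a model for the transport.
In particular, the decay of $f(t)$ was explained in Ref.~\cite{WHK} by taking the weight $t^{-3}$ of
the route from renormalization theory.
Rigorous information is scarce, because critical tori are outside the range of KAM theory.
The closest results we know are Mather's estimate, which bounds the Peierls barrier of a principal
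resonance by $O(1/q_n)$~\cite{mather}, and the theorem of Arnaud and Berger that a torus with
irrational winding number is not hyperbolic~\cite{AB}.
Neither excludes that one torus produces the observed exponents.

Here we exclude this. We prove that the weight of the route is $O(t^{-12/5})$, with constants that are
independent of the winding number and of the regularity of the torus.
The conclusion drawn in Ref.~\cite{WHK} for one torus at one parameter thus holds for {\it every}
such torus of {\it every} kicked rotor with $\gamma<12/5$.
We also obtain the exponent $3$ as a sharp bound for trajectories that cross each other a bounded
number of times, and we give analytic maps for which $f(t)\to0$ holds without any numerical input.

We study the area-preserving map $T$ of the cylinder,
\begin{equation}\label{map}
x_{k+1}=x_k+y_k,\qquad y_{k+1}=y_k+F(x_{k+1}),
\end{equation}
where $F\in C^3$ has period $1$, and we set $\Lambda=\max|F'''|$.
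The standard map has $F=(K/2\pi)\sin2\pi x$.
Along a trajectory we follow $x_k$ on the real line and join successive values by straight lines to
obtain a path $x(t)$. Two trajectories {\it meet} at time $t$ if their paths agree there.

Let $\Gamma$ be a rotational torus, i.e., an invariant circle around the cylinder, with irrational
winding number $\omega$. We need two classical facts~\cite{books}.
By Birkhoff's theorem, $\Gamma$ is a Lipschitz graph over $x$, and the motion on it is $x\mapsto g(x)$
with $g$ increasing and bi-Lipschitz.
By Poincar\'e's theorem, there is a continuous nondecreasing phase $\theta(x)$ with
\begin{equation}\label{phase}
\theta(x+1)=\theta(x)+1,\qquad \theta(g(x))=\theta(x)+\omega .
\end{equation}
We consider trajectories below $\Gamma$, which obey $x_{k+1}<g(x_k)$ for all $k$, and the approximants
$p_n/q_n<\omega$. The other side follows by reflection.

Let $U$ be any measurable region below $\Gamma$.
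An {\it excursion} starts at a point $z\in U$ with $Tz\notin U$ and lasts until the first return time
$\tau(z)$. We assume that these points have area $0<\Phi<\infty$ and measure probabilities by area
divided by $\Phi$. Then $P(t)$ is the probability of $\tau>t$.
An excursion {\it reaches} the resonance $p_n/q_n$ if, for some $k\ge1$ with $k+q_n\le\tau$,
\begin{equation}\label{reach}
x_{k+q_n}-x_k\ge p_n .
\end{equation}
In words, it winds at least as fast as the resonance for one period.
We call these $q_n$ steps a {\it passage}, and denote by $\Pi_n$ the probability of reaching $p_n/q_n$.

On the route of renormalization a trajectory of length $t$ gets to $q_n\propto t$~\cite{CS99,WHK}.
We therefore fix an arbitrarily small $\delta>0$ and define $f(t)$ as the fraction of the excursions
with $\tau>t$ that reach some principal resonance with $q_n\ge\delta t$.

\head{Theorem 1.}
{\it (i) For the map (\ref{map}) and all $q_n\ge3$,
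\begin{equation}\label{main}
\Phi\,\Pi_n\le\max\left\{768\,q_n^{-3},\ 1100\,\Lambda^{1/5}q_n^{-12/5}\right\}.
\end{equation}
Hence, for $\delta t\ge3$ and with $C$ depending only on $\Lambda$ and $\Phi$,
\begin{equation}\label{frac}
f(t)\le C\,(\delta t)^{-12/5}/P(t).
\end{equation}
(ii) For any twist map with a $C^3$ generating function $h(x,x')=h(x+1,x'+1)$ and
$\partial_1\partial_2h\le-c<0$, one has $\Pi_n=O(q_n^{-9/4})$.}

\smallskip
The setting of Ref.~\cite{WHK} is $K=K_c$ and $U=\{y\le0\}$.
There $\Phi=K/2\pi^2$ and $\Lambda=4\pi^2K$, so that $\Pi_n<5\cdot10^4\,q_n^{-12/5}$.
Whenever $P(t)\ge ct^{-\gamma}$, Eq.~(\ref{frac}) gives $f(t)=O(t^{\gamma-12/5})$.
This is $O(t^{-0.5})$ for $\gamma=1.9$ and $O(t^{-0.81})$ for $\gamma=1.59$.
Moreover, among the excursions longer than $t$, only a fraction $O(D^{-12/5})$ gets to
$q_n\ge D\,t^{5\gamma/12}$.

The exponent $3$ appears when mutual crossings are limited.
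We say that a measurable family of passages has {\it crossing number} at most $m$ if any two distinct
pieces of $\lceil q_n/2\rceil$ steps taken from it meet at most $m$ times.
Here the pieces are shifted to start at the same time, integer shifts in $x$ are allowed, and
end points are not counted.
By the crossing lemma of Aubry and Le Daeron~\cite{ALD}, the passages that minimize the action between
their end points form a family with $m=1$.

\head{Theorem 2.}
{\it For the map (\ref{map}) and $q_n\ge3$, the probability $\Pi_n^{(m)}$ that an excursion contains
a passage from such a family obeys
\begin{equation}\label{three}
\Phi\,\Pi_n^{(m)}\le768\,m\,q_n^{-3}.
\end{equation}
The exponent $3$ is optimal. If the invariant measure $d\theta$ of the torus is not absolutely
continuous, then $\Pi_n^{(m)}=o(q_n^{-3})$ for fixed $m$.}

\smallskip
In a self-similar structure, $q_n$ steps at level $n$ are a fixed number of steps of one renormalized
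map, so one expects $m$ to stay bounded for all passages. We neither prove nor use this.
The last statement of Theorem~2 agrees with the value $3.05>3$ of Ref.~\cite{HCM85}.
Our third result needs no hypothesis on $P(t)$.

\head{Theorem 3.}
{\it Let $F=(K/2\pi)\sin^r2\pi x$ with $K>0$ and odd $r\ge13$, and let $U=\{y\le0\}$.
For every rotational torus with irrational $\omega>0$, including a critical one,
\begin{equation}\label{uncond}
f(t)=O\big(t^{-2/5+4/(r-1)}\big)\to0 .
\end{equation}}

The proofs use the fact that a passage is confined between two nearby trajectories on $\Gamma$.
We show that a large area of confined trajectories forces them to cross each other often, and that
a smooth kick cannot bend them back often enough.

A {\it tube} is a pair of trajectories with $a(t)<b(t)$ for $0\le t\le N$, where $N\ge1$ is an integer.
Its width is $\ell(t)=b(t)-a(t)$, and $\ell_k=\ell(k)$.
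A trajectory is {\it inside} if $a(t)<x(t)<b(t)$ on $[0,N]$.
For a time interval $I\subset[0,N]$ we set
\begin{equation}
R(I)=\int_I\frac{dt}{\ell(t)^2},\qquad S=\sum_{k=0}^N\ell_k .
\end{equation}
Since $\int_0^N\ell\,dt\le S$, Jensen's inequality gives
\begin{equation}\label{jensen}
R([0,N])\ge N^3/S^2 .
\end{equation}
The first step is a count of crossings, in the spirit of Bony's interaction estimate in
one-dimensional kinetic theory~\cite{bony}.

\head{Lemma 1.}
{\it Suppose a set of trajectories inside a tube has initial conditions of area $A$, and any two
of them meet at most $m$ times in an open interval $I$. Then $A\le3m/R(I)$.}

\head{Proof.}
At a noninteger time $t$ the points $(x,v)=(x(t),\dot x(t))$ fill a set of area $A$.
Let $B(x,t)$ be its section at position $x$, and let $\nu(x,t)$ be the length of this section.
Between two kicks, a pair of trajectories that meet is specified by the time and place of the meeting
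and the two velocities. The Jacobian of this change of variables is $|v-v'|$.
Integrating the number of meetings over all ordered pairs gives
\begin{equation}
mA^2\ge\int_Idt\int dx\iint_{B(x,t)^2}|v-v'|\,dv\,dv' .
\end{equation}
The inner integral is at least $\nu^3/3$, because $|v-v'|$ is at least the length of the part of $B$
between $v$ and $v'$.
The function $\nu(\cdot,t)$ has integral $A$ and vanishes outside an interval of length $\ell(t)$, so
$\int\nu^3dx\ge A^3/\ell^2$. Thus $mA^2\ge A^3R(I)/3$. \hfill$\square$

\smallskip
The second step is a nonlinear version of Lyapunov's inequality for the distance between zeros.
The quantity $X$ below is modeled on the cross-ratio distortion of one-dimensional
dynamics~\cite{dMvS}. It is chosen so that the linear and quadratic parts of the kick drop out.

\head{Lemma 2.}
{\it If two distinct trajectories inside a tube meet twice in an open interval $I$, then}
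\begin{equation}\label{lyap}
\Lambda\,R(I)\sum_{k\in I}\ell_k^4\ge\frac{16}{3}.
\end{equation}

\head{Proof.}
We use the position $\xi=(x-a)/\ell-\frac12\in(-\frac12,\frac12)$ and the time $s$ given by
$ds=dt/\ell^2$. On functions of time, a prime denotes $d/ds$. The velocity
\[
\xi'=\ell\,(\dot x-\dot a)-(x-a)\,\dot\ell
\]
is constant between kicks. At a kick it changes by
\begin{multline*}
\ell\,[F(x)-F(a)]-(x-a)[F(b)-F(a)]\\
=-\ell^3\left(\tfrac14-\xi^2\right)F[a,x,b],
\end{multline*}
where $F[\ldots]$ is a divided difference.
Hence $\sigma=\xi'/(\frac14-\xi^2)$ jumps by $-\ell^3F[a,x,b]$ at a kick, and obeys
$\sigma'=2\xi\sigma^2$ between kicks.

Label the two trajectories by $1$ and $2$. Between two consecutive meetings define
\begin{equation}
X=\frac{\sigma_1-\sigma_2}{\xi_1-\xi_2}.
\end{equation}
Distinct trajectories have different velocities where they meet.
So $X\to+\infty$ at the earlier meeting and $X\to-\infty$ at the later one.
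At kick $k$ the jump of $X$ is $-\ell_k^4$ times the third divided difference of $F$ at the four
positions, so its modulus is at most $\Lambda\ell_k^4/6$.

Between kicks we write $\sigma_i=\alpha+X\xi_i$.
Then $X'$ is the difference quotient, between $\xi_1$ and $\xi_2$, of the cubic
$2\xi(\alpha+X\xi)^2-X(\alpha+X\xi)(\frac14-\xi^2)$.
With $w=\xi_1+\xi_2$ this is
\begin{equation}
X'=2\alpha^2+5\alpha Xw+3X^2(\xi_1^2+\xi_1\xi_2+\xi_2^2)-\tfrac14X^2 .
\end{equation}
The first two terms sum to at least $-\frac{25}{8}X^2w^2$, and the third is at least $\frac94X^2w^2$.
As $|w|<1$, we obtain
\begin{equation}\label{riccati}
X'\ge-\left(\tfrac78w^2+\tfrac14\right)X^2\ge-\tfrac98X^2 .
\end{equation}

Let $s_*$ be the supremum of the times with $X\ge0$, and let
$J=\frac{\Lambda}{6}\sum_{k\in I}\ell_k^4$. For $s>s_*$,
\[
0<-X(s)\le Z(s):=J+\tfrac98\int_{s_*}^sX^2\,ds .
\]
Thus $Z'\le\frac98Z^2$, and $Z\le J/[1-\frac98J(s-s_*)]$ as long as the denominator is positive.
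Since $X$ diverges before $s-s_*$ exceeds $R(I)$, we must have $\frac98JR(I)\ge1$.
This is Eq.~(\ref{lyap}). \hfill$\square$

\smallskip
The two lemmas bound the area in a tube by its mean width alone, however irregularly $\ell_k$ varies.
This is why no regularity of the torus is needed.

\head{Lemma 3.}
{\it The initial conditions of all trajectories inside a tube have area}
\begin{equation}\label{tube}
A\le3\max\left\{\frac{S^2}{N^3},\ (3\Lambda)^{1/5}\Big(\frac SN\Big)^{12/5}\right\}.
\end{equation}

\head{Proof.}
Write $R=R([0,N])$. If $A\le3/R$, the claim follows from Eq.~(\ref{jensen}).
Otherwise choose $\rho$ with $3/A<\rho\le R$.
Then $[0,N]$ contains $\lfloor R/\rho\rfloor\ge R/(2\rho)$ disjoint open intervals $I$ with $R(I)=\rho$.
By Lemma~1, each of them contains two meetings of some pair of trajectories. Lemma~2 then gives
\[
\sum_{k\in I}\ell_k\ge\Big(\sum_{k\in I}\ell_k^4\Big)^{1/4}\ge2\,(3\Lambda\rho)^{-1/4}.
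\]
Summing over the intervals, we find $S\ge(R/\rho)(3\Lambda\rho)^{-1/4}$, i.e.,
$1/\rho\le(3\Lambda)^{1/5}(S/R)^{4/5}$.
Now let $\rho\to3/A$ and use Eq.~(\ref{jensen}). \hfill$\square$

\head{Proof of Theorem 1(i).}
Write $p/q=p_n/q_n$ and $N=\lceil q/2\rceil<q$.
Below $\Gamma$ the phase $\varphi_k=\theta(x_k)-k\omega$ is nonincreasing, by Eq.~(\ref{phase}).
By Eq.~(\ref{reach}) it drops by at most $q\omega-p<1/q$ during a passage.
Let $E$ be the set of points below $\Gamma$ with $\varphi_0-\varphi_N<1/q$.
An excursion with a passage starting at time $k$ lies in $E$ at the times $k,\ldots,k+q-N$.
These are more than $q/2$ times, and all of them precede $\tau$.
As in Kac's lemma~\cite{kac}, the sets $T^j\{z\in U:\tau(z)>j\}$, $j\ge0$, are disjoint.
Area preservation therefore gives
\begin{equation}\label{kac}
\tfrac{q}{2}\,\Phi\,\Pi_n\le{\rm area}(E).
\end{equation}

Next we cover $E$ by $q$ tubes. Choose $x_0$ modulo $1$ such that $0\le\theta(x_0)<1$, and split $E$
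into the parts $E_j$ with $j/q\le\theta(x_0)<(j+1)/q$, $j=0,\ldots,q-1$.
Let $a$ and $b$ be trajectories on $\Gamma$ with $\theta(a_0)=(j-1)/q$ and $\theta(b_0)=(j+1)/q$.
For points of $E_j$ we have $\theta(a_k)<\theta(x_k)<\theta(b_k)$ for $0\le k\le N$.
Hence their trajectories are inside this tube.

A given point of the circle can lie in $[a_k,b_k]$ modulo $1$ only if $k\omega$ lies in a certain arc
of length $2/q$.
By the best-approximation property of continued fractions, the points $k\omega$ with $0\le k<q$ are
more than $1/(q_n+q_{n-1})\ge1/(2q)$ apart on the circle.
So the intervals $[a_k,b_k]$, $0\le k\le N$, cover no point more than four times, and $S\le4$.
Inserting Lemma~3 for each of the $q$ tubes into Eq.~(\ref{kac}) yields
\[
\Phi\,\Pi_n\le6\max\left\{128\,q^{-3},\ (3\Lambda)^{1/5}(8/q)^{12/5}\right\}.
\]
This proves Eq.~(\ref{main}), as $6\cdot3^{1/5}\cdot8^{12/5}<1100$.
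Since $q_{n+2}\ge2q_n$, the sum of these bounds over $q_n\ge\delta t$ is dominated by a geometric
series, and Eq.~(\ref{frac}) follows. \hfill$\square$

\head{Proof of Theorem 1(ii).}
We use the same tubes, and $c,C$ denote positive constants that are independent of $n$ and $j$.
Modulo integer shifts, all pairs $(x_k,x_{k+1})$ in the tubes lie in one compact set.
There the invariant area element $|\partial_1\partial_2h|\,dx_k\,dx_{k+1}$ is comparable to $dx\,dv$,
so Lemma~1 holds with $3$ replaced by $C$.
Also $c\le\ell_{k+1}/\ell_k\le C$, because $g$ is bi-Lipschitz.

It remains to replace Lemma~2.
The difference $d$ of two trajectories solves $Hd=0$, where $H$ is the Hessian of the action
$\sum_kh(x_k,x_{k+1})$, averaged over the segment joining them.
This matrix is symmetric and tridiagonal, with bounded entries and with off-diagonal entries
$-\beta_k\le-c$. Let $H^0$ be the matrix for the pair $a,b$, so that $H^0\ell=0$.
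For a pair inside the tube, the entries of $H-H^0$ in row $k$, $0<k<N$, are $O(\ell_k)$.

Suppose $d>0$ between consecutive meetings $t_1<t_2$.
Put $e_k=d_k$ for $t_1<k<t_2$ and $e_k=0$ otherwise, and write $e_k=\ell_ku_k$.
At the ends of $I'=[\lfloor t_1\rfloor,\lceil t_2\rceil]$ we have $d\le0$, which implies
$\langle e,He\rangle\le0$. On the other hand, summation by parts and the Cauchy--Schwarz inequality give
\[
\langle e,H^0e\rangle=\sum_k\beta^0_k\ell_k\ell_{k+1}(u_{k+1}-u_k)^2\ge\frac{c\,\max_ku_k^2}{R(I')},
\]
where we used $R([k,k+1])=1/(\ell_k\ell_{k+1})$.
The two quadratic forms differ by at most $C\max_ku_k^2\sum_{t_1<k<t_2}\ell_k^3$.

If only one integer $k$ lies between $t_1$ and $t_2$, then $Hd=0$ gives $|d_{k\pm1}|\le Cd_k$.
Hence $t_2-t_1\ge c$ in all cases, and $R(I')\le CR([t_1,t_2])$. Altogether,
\[
R([t_1,t_2])\sum_{t_1<k<t_2}\ell_k^3\ge c .
\]
With this in place of Eq.~(\ref{lyap}), the proof of Lemma~3 gives $S\ge cR\rho^{-4/3}$, and thus
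$A\le C\max\{S^2/N^3,(S/N)^{9/4}\}$.
Equation~(\ref{kac}) and $S\le4$ complete the proof. \hfill$\square$

\head{Proof of Theorem 2.}
Equation~(\ref{kac}) holds for $\Pi_n^{(m)}$ when $E$ is reduced to the starting points of the
$N$-step pieces of the family.
By Lemma~1 and Eq.~(\ref{jensen}), each part $E_j$ now has area at most
$3m/R([0,N])\le384\,m\,q^{-3}$. This proves Eq.~(\ref{three}).

Suppose $d\theta$ is not absolutely continuous. Then there is $c>0$ such that, for every $\eta>0$,
some finite union $G$ of disjoint arcs has length less than $\eta$ and $\int_Gd\theta>c$.
The rotation by $\omega$ equidistributes uniformly in the starting point, and
$\theta(b_k)-\theta(a_k)=2/q\to0$.
So for large $q$, in every tube, at least $cN/2$ of the intervals $[a_k,b_k]$ with $k<N$ lie in $G$.
Their total length is at most $4\eta$.
If $L\ge1$ is a Lipschitz constant of $g$, then $\ell(t)\le L\ell_k$ on $[k,k+1]$, and Jensen's
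inequality gives $R([0,N])\ge(cN/2)^3/(4L\eta)^2$.
As $\eta$ is arbitrary, $\Pi_n^{(m)}=o(q^{-3})$.

For optimality take $F=0$, where all paths are straight and $m=1$.
Let $\omega$ be the golden mean, so that $k\omega$ is at least $c/k$ away from the integers.
Let $U$ be a small disk touching the line $y=\omega$ from below.
Its cap $\omega-y<\epsilon/q^2$ has width $O(\sqrt\epsilon/q)$.
For small fixed $\epsilon$, points of the cap have $y>p/q$, and for $1\le k\le q$ they are at least
$(c-\epsilon)/q$ away from their starting position on the circle.
So they complete a passage before returning, and the area of the cap is of order $q^{-3}$.
\hfill$\square$

\head{Proof of Theorem 3.}
Since $\omega>0$, we have $g(x)>x$, so $U$ lies below $\Gamma$.
We label an excursion by its first point outside $U$. These points fill the set $0<y_1\le F(x_1)$.
For $0<x<\frac12$ we have $0<F(x)\le Mx^r$ with $M=K(2\pi)^{r-1}$.
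For large $t$ define $\eta<\frac14$ by $t^2M(2\eta)^r=\eta/2$, so that $\eta\propto t^{-2/(r-1)}$.
If $0<x_1<\eta$, induction on $k\le t$ gives
\[
0<y_k\le kM(2\eta)^r,\qquad x_{k+1}\le\eta+k^2M(2\eta)^r<2\eta .
\]
These excursions have $\tau>t$, and therefore
\begin{equation}
\Phi\,P(t)\ge\int_0^\eta F\,dx\ge c\,t^{-2-4/(r-1)} .
\end{equation}
Together with Eq.~(\ref{frac}) this proves Eq.~(\ref{uncond}). \hfill$\square$

\smallskip
In conclusion, the principal resonances of a single torus contribute at most $O(t^{-12/5})$ to the
Poincar\'e recurrences of a kicked rotor, and at most $O(t^{-9/4})$ for a general twist map,
whether or not they are self-similar.
Both exponents exceed $2$. Such a route therefore cannot make the second moment of the recurrence time
diverge, and it cannot be the origin of an asymptotic exponent between $1.5$ and $2$.

We have not proved a lower bound on $P(t)$ for the standard map at $K_c$.
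There the bound on the route is unconditional, but $f(t)\to0$ still requires the observed
$\gamma<12/5$. In Theorem~3 the competing trap is a marginal fixed point rather than an island hierarchy.
The island-around-island route, also studied in Ref.~\cite{WHK}, is not covered by our method.
We do not know whether $12/5$ can be raised to $3$ for analytic kicks without a condition on crossings.

\end{document}
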